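\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\title{Embedding 2-complexes in 3-manifolds\\
\Large An algorithm for every closed orientable target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that it is decidable whether a given 2-dimensional simplicial complex, or a given compact 3-manifold, embeds in a given closed orientable 3-manifold. Previously this was known when the target is the 3-sphere.

The main step is an effective re-embedding theorem: the embedding can be chosen so that its complement has computably bounded complexity once a link is drilled out.
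\end{abstract}

\section{Introduction}

Carmesin \cite{Car} characterised the simply connected 2-complexes that embed in 3-space by a list of obstructions. His criterion, the existence of a planar rotation system, detects in general whether a 2-complex embeds in \emph{some} orientable 3-manifold, and it can be tested in polynomial time \cite{Car,FT}. Simple connectivity is what makes it possible to take that manifold to be the 3-sphere. In this paper we put no condition on the 2-complex, and we prescribe the 3-manifold.

For the 3-sphere, Matou\v{s}ek, Sedgwick, Tancer and Wagner \cite{MSTW} showed that embeddability is decidable, and they raised the problem for other 3-manifolds. It is NP-hard \cite{dMRST}. A recent account of Belletti and Detcherry \cite[Theorem 2.5]{BD} lists two algorithms: the one for the 3-sphere, and one that decides whether a 3-manifold is a Dehn filling of another. Our main result is as follows.

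\begin{thm}\label{main}
There is an algorithm that, given a finite 2-dimensional simplicial complex $C$ and a triangulated closed orientable 3-manifold $M$, decides whether $C$ embeds in $M$. The same holds with a triangulated compact 3-manifold in place of $C$.
\end{thm}

Where is the difficulty? After thickening $C$ we have a 3-manifold $X$ in $M$, and its complement may be a handlebody attached in any of infinitely many ways. In \cite{MSTW} the 3-sphere is swept out by 2-spheres. Some sphere has to meet the handlebody in discs, and one of these discs has short boundary. In a general manifold one would sweep out by Heegaard surfaces, and these can miss the handlebody altogether. We use singular surfaces instead, and prove the following effective relative of Fox's re-embedding theorem \cite{Fox}.

\begin{thm}\label{reembed}
There is a computable function $f$ with the following property. If a compact 3-manifold $X$, triangulated with $t$ tetrahedra, embeds in a closed orientable 3-manifold $M$, then the exterior of some link in $M$ has a triangulation with at most $f(t,M)$ tetrahedra that contains $X$ as a subcomplex.
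\end{thm}

Theorem \ref{main} follows from this and the Dehn filling algorithm, which we use only in the last step.

The proof of Theorem \ref{reembed} rests on a dichotomy. Either $X$ can be enlarged inside $M$ by a piece of bounded complexity, or $\partial X$ is assembled from boundedly many incompressible pieces, in which case its position in $M$ can be listed. The delicate parts of $X$ are its $I$-bundles, which carry no preferred system of curves. We obtain one from the geometry of the complement in $M$ of a link that lies in $X$.

The recursion along short meridians is due to \cite{MSTW}, and it builds on the average length estimate of Jaco, Rubinstein and Sedgwick, see \cite{JS}. Lackenby \cite{Lac} bounded meridians by the area of singular surfaces when $X$ has no essential annuli. Our use of straight triangles is close to that of Agol and Liu \cite{AL}.

Section \ref{s2} introduces our measure of complexity, and Section \ref{s3} chooses curves on $\partial X$ that suit its geometry. In Section \ref{s4} we bound how often a singular surface has to cross these curves. This gives the dichotomy in Section \ref{s5} and Theorem \ref{reembed} in Section \ref{s6}. Section \ref{s7} contains the algorithm.

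For background on 3-manifolds see \cite{AFW,Hat}. We use geometrisation freely, as well as the fact that prime decompositions, JSJ decompositions and hyperbolic structures can be computed \cite{JT,Kup,Mat}.

\section{Sizes and enlargements}\label{s2}

In this section we restate Theorem \ref{reembed} in a form that allows induction.

All 3-manifolds are compact, piecewise linear and oriented, and they may be disconnected. Embeddings and homeomorphisms of 3-manifolds preserve orientation. The target $M$ is closed, and we may assume that it is connected. An embedded surface, possibly one-sided, is \emph{incompressible} if it has no embedded compressing disc.

A quantity is \emph{bounded} if it is at most a computable function of $M$ and a parameter $t$. An object is \emph{listed} if it belongs to a finite list that can be computed from $M$ and $t$.

A \emph{marking} of a closed orientable surface consists of a pants decomposition of each component of genus at least two and one essential curve on each torus. Given a marking $Q$ of $\partial W$, the \emph{size} of $(W,Q)$ is the least number of tetrahedra in a triangulation of the exterior of a link in $W$ that has $Q$ in its 1-skeleton.

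\begin{eg}\label{solid}
A solid torus has bounded size with any marking: drill out its core.
\end{eg}

\begin{lem}\label{glue}
If two marked manifolds of bounded size are glued along some boundary components so that the markings match, then the result has bounded size.
\end{lem}

\begin{proof}
Up to Dehn twists along a marking, the triangulations with boundedly many triangles that contain it are listed. So up to such twists the two boundary triangulations can be joined across a collar with boundedly many tetrahedra. Any power of a Dehn twist is realised by surgery on one curve in the collar, and we add these curves to the link.
\end{proof}

Given $X\subseteq M$, we write $Z$ for the closure of $M-X$. The \emph{partition} of the embedding groups the components of $\partial X$ by the component of $Z$ that they bound. A \emph{meridian} is an essential curve of $\partial X$ that bounds a disc in $Z$.

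\begin{thm}\label{size}
Let $X\subseteq M$, and let $(X,Q)$ have size at most $t$. Then $X$ has an embedding in $M$ with the same partition whose complement, marked by the image of $Q$, has bounded size.
\end{thm}

A marking $Q'$ is \emph{similar} to $Q$ if there is a homeomorphism $h$ of $X$, preserving each boundary component, such that $\partial X\times I$ has bounded size when marked by $h(Q)$ and $Q'$. By Lemma \ref{glue} we may replace $Q$ by a similar marking in Theorem \ref{size}, since we can precompose embeddings with $h$.

An \emph{enlargement} of $X$ is a submanifold $X^*\subseteq M$, containing $X$ in its interior, such that the closure of $X^*-X$ has bounded size. Here $\partial X$ carries a marking similar to $Q$, and $\partial X^*$ carries some marking $Q^*$.

\begin{lem}\label{enlarge}
An enlargement $(X^*,Q^*)$ has bounded size. If Theorem \ref{size} holds for it, then it holds for $(X,Q)$.
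\end{lem}

\begin{proof}
Restrict the new embedding of $X^*$ to $X$. Its complement is that of $X^*$ together with $X^*-X$. Both bounds follow from Lemma \ref{glue}, and the partition for $X^*$ determines the one for $X$.
\end{proof}

We write $\Sigma$ for the union of the components of $\partial X$ of genus at least two, and put $\kappa(X)=-\chi(\Sigma)$. An enlargement is \emph{reducing} if $\kappa(X^*)<\kappa(X)$.

\section{Adapted markings}\label{s3}

A manifold of bounded size is an unknown Dehn filling of a known manifold. In this section we show that this is enough to find a marking that suits its geometry.

Let $X$ be irreducible with incompressible boundary, and let $DX$ be its double along $\Sigma$. The JSJ tori of $DX$ can be chosen symmetric. They meet $X$ in tori and in annuli, the \emph{frontier annuli}, and cut $X$ into pieces of three kinds \cite{Joh}:
\begin{itemize}
\item \emph{hyperbolic pieces}, in which $\Sigma$ is totally geodesic and the frontier annuli are cusps;
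\item \emph{windows}, which are $I$-bundles over surfaces of negative Euler characteristic, with the $\partial I$-bundle in $\Sigma$;
\item \emph{fibred pieces}, which are Seifert fibred and meet $\Sigma$ in vertical annuli.
\end{itemize}
Every frontier annulus borders a hyperbolic piece, or a fibred piece whose double has a hyperbolic base orbifold.

A marking is \emph{adapted} if it satisfies the following.
\begin{enumerate}
\item It contains the boundary curves of the frontier annuli, up to isotopy.
\item On each window it is the preimage of disjoint curves, possibly one-sided, that cut the base into pairs of pants.
\item On each boundary torus in a fibred piece it is a fibre.
\item Its curves in hyperbolic pieces have bounded length. On a torus we measure length on the boundary of the Margulis cusp.
\end{enumerate}
For reducible $X$ we impose these conditions on the prime summands.

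\begin{lem}\label{adapted}
Let $X\subseteq M$, and let $(X,Q)$ have bounded size. Then one of the following holds.
\begin{enumerate}
\item[(a)] Cutting $X$ along some compressing disc of $\partial X$ gives a marked manifold $X_1$ of bounded size, and Theorem \ref{size} for $X_1$ implies it for $X$.
\item[(b)] The boundary of $X$ is incompressible in $X$, and $Q$ is similar to an adapted marking.
\end{enumerate}
\end{lem}

\begin{proof}
Write $X$ as a Dehn filling of a listed marked manifold $A$. Call the filled tori \emph{soft} and the other boundary components \emph{hard}. We first describe two situations that give (a).

Suppose that a hard component is compressible in $A$. Compute a compressing disc $D$ and cut along it, so that $X$ is $X_1$ with a 1-handle attached. Re-embed $X_1$ by Theorem \ref{size}, with complement $Z_1$. As the partition is unchanged, both feet of the handle face the same component of $Z_1$. As in Lemma \ref{glue}, a link exterior in $Z_1$ has a bounded triangulation that matches the one of $A$ cut along $D$. We route the handle along an edge path of a bounded subdivision. The new complement has bounded size, as twisting along $\partial D$ costs one drilled curve. So (a) holds.

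Suppose next that $X$ has a solid torus summand. Replacing it by a ball gives $X_1$, of bounded size. After re-embedding $X_1$ we attach a small unknotted handle. This turns a boundary sphere of the complement into a solid torus summand, so (a) holds by Example \ref{solid}.

In general we simplify $A$, working in those prime summands that have a hard component other than a sphere. We may assume that their boundary is incompressible, so they decompose into pieces as above. By \cite{FPS}, for each hyperbolic piece we can compute a threshold such that filling along longer slopes gives a hyperbolic piece and changes the metric on a prescribed thick part by a factor of at most two. (Apply that result to the double.) We use the following moves.
\begin{itemize}
\item If a filling slope is below the threshold of its hyperbolic piece, or is the fibre of its fibred piece, we carry out that filling in $A$. Such slopes are listed.
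\item Suppose that a fibred piece meets the hard boundary and that one of its filling slopes crosses the fibre once or twice. Twisting along a vertical annulus from that soft torus to the hard boundary makes the slope listed and replaces $Q$ by a similar marking. We then carry out the filling.
\item If a fibred piece becomes, in $X$, a solid torus bounded by a JSJ torus of $A$, we delete the piece and call that torus soft.
\end{itemize}
After each move we start again. The first two moves decrease the number of soft tori. The third does not increase it and decreases the number of pieces. Each move has finitely many computable outcomes, so we end with a listed manifold $A$.

Assume that neither of the two situations has occurred. Then all hyperbolic pieces stay hyperbolic in $X$ and all JSJ tori stay incompressible. A fibred piece that meets the hard boundary acquires only singular fibres of order at least three. So its frontier annuli stay essential and it does not become an $I$-bundle. Hence $\partial X$ is incompressible, and $X$ has the same frontier annuli and windows as $A$. Compute a marking of $A$ with properties 1--3. It is similar to $Q$, and it has property 4 in $X$ by the choice of the thresholds.
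\end{proof}

\section{Counting crossings}\label{s4}

In this section we construct a graph on $\Sigma$ that singular surfaces can be made to cross only rarely.

Here and in Section \ref{s5} we assume that $X$ and $Z$ are irreducible, that $\partial X$ contains no sphere and is incompressible in $X$, that its tori are incompressible in $Z$, and that $(X,Q)$ has bounded size with $Q$ adapted. We do not assume that $M$ is irreducible.

We also fix a \emph{fence}. This is a system of disjoint $\pi_1$-injective tori in the interior of $X$, with one torus carrying each cusp subgroup of certain hyperbolic JSJ pieces of the prime summands of $M$. We call these pieces \emph{fenced}. A closed hyperbolic piece always counts as fenced.

Several arguments below produce a reducing enlargement. \emph{We assume throughout both sections that none of them does.} Each argument has its own computable bound, which depends only on bounds obtained before it.

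\subsection{A surface in a link exterior}

A marking is \emph{symmetric} if it agrees with $Q$ outside the windows and has property 2. Any two symmetric markings have bounded intersection after a homeomorphism of $X$ supported in the windows. So all of them are similar to $Q$.

\begin{lem}\label{loop}
No loop that is essential in $\Sigma$ and null-homotopic in $Z$ crosses a symmetric marking a bounded number of times.
\end{lem}

\begin{proof}
Otherwise the loop theorem gives a meridian with a bounded number of crossings \cite[Proposition 2.1]{Joh}. Attaching a 2-handle along it is a reducing enlargement.
\end{proof}

Let $L$ be the link in the interior of $X$ formed by the cores of the frontier annuli and by pushed-in copies of the remaining curves of $Q\cap\Sigma$ in hyperbolic pieces. Let $N$ be the exterior of $L$ \emph{in $M$}. Let $F$ be the properly embedded surface in $N$ that consists of
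\begin{itemize}
\item the zero sections of the windows;
\item pushed-in copies of the pairs of pants of $\Sigma$ in hyperbolic pieces and of the annuli of $\Sigma$ in fibred pieces;
\item the tori of $\partial X$, and the fence, which we isotope off the surfaces above.
\end{itemize}
Let $K$ be the union of the components of $F$ with negative Euler characteristic. We view $\Sigma$ as part of the boundary of a very thin neighbourhood of $F\cup L$. Cutting $N$ along $F$ leaves a copy of $Z$ and parts of $X$ outside the windows.

The surface $F$ is incompressible. Indeed, a compressing disc would lie on the side of $Z$. Its boundary would be a meridian that projects to a simple curve of $F$, and so belongs to a symmetric marking, contrary to Lemma \ref{loop}. It follows that $N$ is irreducible. One-sided components of $F$ need not be $\pi_1$-injective.

\begin{lem}\label{seifert}
Let $\Omega\subseteq N$ be bounded by tori that meet $F$ in curves essential in both surfaces.
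\begin{enumerate}
\item[(a)] No component of $F\cap\Omega$ with $\chi<0$ has a boundary compressing disc in $\Omega$ whose interior misses $F$.
\item[(b)] If $\Omega$ is Seifert fibred, then $F\cap\Omega$ has no component with $\chi<0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let such a disc meet the component $K_0$ in the arc $a$. As $F$ is incompressible, its other boundary arc spans an annulus of $\partial\Omega-F$. Surger this annulus along the disc. We get a disc whose boundary is the band sum along $a$ of two boundary curves of a side of $K_0$. This curve is essential since $\chi(K_0)<0$, so it is a meridian. The triple $(K,K_0,a)$ is listed up to homeomorphism. So some symmetric marking crosses this meridian a bounded number of times, contrary to Lemma \ref{loop}.

(b) If $\Omega$ is a solid torus, this follows from (a) by considering outermost arcs in a meridian disc. In general, shrink $\Omega$ to discard boundary-parallel annuli. By (a), the usual argument for surfaces in Seifert manifolds applies; see \cite[Section 1.2]{Hat}, and \cite{Fro,Ran} for one-sided surfaces. It makes $F\cap\Omega$ vertical or horizontal in the complement $\Omega'$ of some fibred solid tori, which $F$ meets in annuli and M\"obius bands.

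Suppose that some component has $\chi<0$. Then $F\cap\Omega'$ is horizontal and cuts $\Omega'$ into $I$-bundles. None of them lies in a hyperbolic piece of $X$, so they all lie on the side of $Z$. Add them to $X$; this decreases $\kappa$. The horizontal surface has bounded Euler characteristic and periodic monodromy, so the pair $(\Omega',F\cap\Omega')$ is listed. Choose curves cutting the listed surface into pairs of pants, and extend them to a symmetric marking. With this marking we have a reducing enlargement.
\end{proof}

Now take the JSJ decomposition of $N$. Let $\Theta\subseteq M$ be the union of the neighbourhood of $L$, the non-hyperbolic pieces of $N$, and the cusps and the Margulis tubes of radius at least two in the hyperbolic pieces, for a fixed small Margulis constant. The closure of $M-\Theta$ is the \emph{thick part}. Together with a collar inside $\Theta$ it has universally bounded geometry. So it has a triangulation whose simplices are uniformly bilipschitz to the standard one \cite{Bow}. We have no bound on the number of these simplices.

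We use the following standard \emph{averaging principle}. In a region of bounded geometry, let a graph have bounded length in every unit ball. Then a singular surface of area $a$ can be moved by a small ambient isotopy so that it meets the graph at most a bounded multiple of $a$ times. To see this, average over small translations in a cover by balls of bounded multiplicity.

\begin{lem}\label{thick}
After an isotopy, $F-K$ lies in the interior of $\Theta$, and $K$ meets the thick part in a bounded number of normal discs.
\end{lem}

\begin{proof}
Make $F$ meet the JSJ tori of $N$ in essential curves. In a hyperbolic piece, the components with $\chi=0$ are boundary-parallel annuli and tori. By Lemma \ref{seifert}(b) they cut off no component with $\chi<0$, so we push them into the cusps. The remaining components are incompressible and, by Lemma \ref{seifert}(a), boundary incompressible.

Modify the metric deep in the cusps to a non-positively curved metric with product ends, and double the piece. By the theorem of Meeks, Simon and Yau \cite{MSY}, the doubled surface can be isotoped arbitrarily close to a minimal surface, each component covering its image once or twice. This minimal surface meets the totally geodesic doubling tori without product regions, so either half gives back our surface. By the Gauss--Bonnet formula its area in the hyperbolic region is bounded in terms of $\chi(K)$.

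By the averaging principle, $K$ now meets the edges of the thick part a bounded number of times. Normalising $K$ in the thick part does not increase this number.
\end{proof}

A \emph{seam} is a curve of $\Sigma\cap\partial\Theta$ that is essential in $\Sigma$. There are boundedly many seams. They cut $\Sigma$ into annuli and pieces with $\chi<0$, which we call \emph{blocks}. By Lemma \ref{seifert}(b), applied after removing inessential intersection curves, each block lies in the thick part except for some discs.

Hence a bounded subdivision of the normal discs has a 1-skeleton whose preimage $\Gamma\subseteq\Sigma$ carries the fundamental group of every block and contains the curves on $\Sigma$ of a symmetric marking. We choose this marking so that every seam is parallel to one of its curves. The graph $\Gamma$ has boundedly many edges and bounded length.

A \emph{word} is a loop in $\Sigma$ that is a concatenation of \emph{letters}, each an edge of $\Gamma$ or a path in $\Theta$. Its \emph{length} is the number of letters. In particular, any power of a seam is a single letter.

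\subsection{Test maps}

A \emph{free torus} is an incompressible torus of $N$ that misses $F$. For example, parallel copies of the tori of $F$ are free. A \emph{test map} is a map $f\colon S\to M$ of a compact connected surface such that each boundary curve is either a word, pushed slightly into $Z$, or a loop in $\Theta$ that lies on a free torus. We count a loop of the second kind as one letter. Let $\|f\|$ be $1+|\chi(S)|$ plus the total number of letters. Homotopies of test maps fix the boundary.

A test map transverse to $\partial X$ is \emph{clean} if no curve of $f^{-1}(\partial X)$ that bounds a disc component of $S-f^{-1}(\partial X)$ is null-homotopic in $\partial X$. Since $\pi_2(X)=\pi_2(Z)=0$, we can clean a map by pushing such discs across $\partial X$. This only deletes curves from $f^{-1}(\partial X)$. The discs cut off by a clean map go to $Z$ and have their boundary on $\Sigma$. We call them \emph{faces}. Let $m(f)$ be the least number of faces of a clean map homotopic to $f$.

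To estimate crossings we need a familiar straightening procedure. Let an irreducible manifold be cut along incompressible tori. Give some of the pieces a complete hyperbolic metric of finite volume, or the pseudo-metric pulled back from a complete hyperbolic base orbifold. Area is measured only in these pieces, with their cusps truncated. A path is \emph{straight} if its lift to the universal cover never returns to a piece and, in each measured piece, follows the geodesic between the cusps or endpoints concerned. In a Seifert piece this refers to the projection to the base.

\begin{lem}\label{straight}
A map of a surface with $k$ triangles is homotopic, fixing the vertices, to a map with straight edges and area at most $\pi k$.
\end{lem}

\begin{proof}
Straighten the edges and lift a triangle. Its vertices span a tripod in the tree of pieces. In the central piece its sides span a geodesic triangle, possibly with ideal vertices, of area at most $\pi$. In every other piece two sides follow the same geodesic, and we fill in with area zero. The lifts of pieces and tori are contractible. So these parts fit together to a triangle, which is homotopic to the original one.
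\end{proof}

\begin{lem}\label{cross}
There is a bounded constant $c$ such that every test map $f\colon S\to M$ is homotopic
\begin{enumerate}
\item[(a)] to a map that meets $L$ at most $c\cdot\max\{0,m(f)-\chi(S)\}$ times;
\item[(b)] to a map that meets $\Gamma$ at most $c\,(m(f)+\|f\|)$ times.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $f$ be clean with $m(f)$ faces, and put $P=f^{-1}(X)$. If $S$ is a disc or a sphere that misses $\partial X$, it can be contracted off $L$. Otherwise no component of $P$ has positive Euler characteristic, and $-\chi(P)\le m(f)-\chi(S)$. We homotope $P$ inside $X$, letting its boundary slide on $\partial X$ and on the free tori. Such a homotopy extends to $S$ by inserting annuli that miss $L$.

By the annulus and torus theorems, annuli and tori of $P$ can be homotoped into windows, fibred pieces or collars, or onto graphs. There they can be made to miss $L$, whose components are isotopic to regular fibres or lie in hyperbolic pieces.

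Triangulate the rest of $P$ with at most $5|\chi(P)|$ triangles and one vertex on each boundary curve. Cut $DX$ along its JSJ tori and along the free tori in use and their mirror images. Measure area in the hyperbolic pieces and in those doubles of fibred pieces that have hyperbolic base, using symmetric metrics. We do not measure area in the doubles of windows. Apply Lemma \ref{straight}. Boundary edges on tori are already straight. Boundary edges on $\Sigma$ can be straightened within $\Sigma$, by symmetry. Folding $DX$ onto $X$, we obtain a map of $P$ to $X$ of area at most $5\pi|\chi(P)|$, in the correct homotopy class.

Now move each component of $L$ into a measured piece. In a fibred piece the truncated base has area bounded below by a universal constant. So some regular fibre, and every fibre near it, is met at most a constant times $|\chi(P)|$ times.

In a hyperbolic piece, represent the curves on the geodesic boundary by boundary curves of their standard collars or cusps. These have bounded length because $Q$ is adapted. Two non-commuting loops of bounded length pass through each of their points. So near these curves the piece has bounded geometry, by the Margulis lemma, and the boundary has a collar whose width has a computable positive lower bound, as in \cite{Bas}. Push the curves into this collar and use the averaging principle. This proves (a).

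(b) Start from the map given by (a) and remove small discs around the points sent to $L$. The remaining surface maps to $N$. It has a triangulation whose boundary edges are the letters and meridians of $L$, and whose number of triangles is at most a bounded multiple of $m(f)+\|f\|$.

Push each boundary edge that lies in $\Theta$ beyond the collar of $\partial\Theta$, at the cost of two short arcs. Since tubes and horoballs are convex, it can be straightened there. These homotopies miss $\Gamma$, however long the edge is. Every other boundary edge has bounded length and is straightened by a homotopy of bounded area.

Apply Lemma \ref{straight} in $N$, measuring area in the hyperbolic pieces, and then the averaging principle. The small isotopy moves only the short boundary edges, and the track of each meets $\Gamma$ a bounded number of times. Adding all these tracks to the map restores its boundary. Finally we put back the discs, which lie in $\Theta$.
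\end{proof}

\begin{cor}\label{nofaces}
If $\|f\|$ is bounded, then $m(f)=0$.
\end{cor}

\begin{proof}
Clean the map given by Lemma \ref{cross}(b). It has at least $m(f)$ faces. If $m(f)\ge 1$, then the boundary of one face crosses $\Gamma$ at most $c\,(1+\|f\|)$ times. As $\Gamma$ contains a symmetric marking of $\Sigma$, this contradicts Lemma \ref{loop}.
\end{proof}

\begin{cor}\label{tests}
The following hold.
\begin{enumerate}
\item[(a)] The manifold $M$ is irreducible, and every free torus is incompressible in $M$.
\item[(b)] A word of bounded length that is essential in $\Sigma$ is essential in $M$.
\item[(c)] A test map $f$ of a torus or an annulus with $\|f\|$ bounded is homotopic into $N$.
\item[(d)] A test map $f$ with $\|f\|$ bounded is homotopic to one that meets $\Gamma$ a bounded number of times.
\end{enumerate}
\end{cor}

\begin{proof}
A clean sphere or disc without faces misses $\partial X$. This gives (a). It also shows that a word violating (b) is null-homotopic in $Z$, contrary to Lemma \ref{loop}. Parts (c) and (d) are Lemma \ref{cross} with $m(f)=0$.
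\end{proof}

\section{Locating the boundary}\label{s5}

In this section we use Corollary \ref{tests} to find $X$ inside $M$. We keep the assumptions of Section \ref{s4}.

\begin{prop}\label{dichotomy}
One of the following holds.
\begin{enumerate}
\item[(a)] There is an enlargement $X^*$ with $\kappa(X^*)=\kappa(X)$ in which the fence extends to one more hyperbolic piece of $M$.
\item[(b)] The complement $Z$ has bounded size for a marking similar to $Q$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N_1,\dots,N_r$ be the hyperbolic pieces of $N$ that contain blocks, with their cusps cut off along $\partial\Theta$. Every block carries two words $x$ and $y$ of bounded length that do not commute in $\Sigma$. By Corollary \ref{tests}(b),
\begin{equation}\label{law}
[x^e,y^e]\neq 1\ \text{in }\pi_1(M)\text{ for every bounded }e\ge1.
\end{equation}

\begin{sublem}\label{piece}
Adding to $N_j$ some solid tori of $M$ bounded by its boundary components gives a hyperbolic JSJ piece $M_j$ of $M$.
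\end{sublem}

\begin{proof}
Let a torus $T\subseteq\partial N_j$ be compressible in $M$. It contains a seam, as otherwise it would be isotopic to a free torus. By Corollary \ref{tests}(b), $T$ does not lie in a ball. So it bounds a solid torus, which does not contain $N_j$ by \eqref{law}. Adding all these solid tori gives an irreducible manifold $M_j$ whose boundary is incompressible in $M$.

Consider a $\pi_1$-injective singular torus in $M_j$. By Corollary \ref{tests}(c) it is homotopic into $N$, and hence into $\Theta$. It cannot lie in a Margulis tube or in one of the added solid tori. So it is homotopic out of $M_j$, and therefore into $\partial M_j$.

By geometrisation, $M_j$ is hyperbolic unless $\pi_1(M_j)$ has an abelian subgroup of index at most two, or $M_j=M$ has finite fundamental group. Both are excluded by \eqref{law}.
\end{proof}

Suppose that some $M_j$ is not fenced. After removing inessential curves, $\partial M_j$ meets $\partial X$ in boundedly many seams and misses the fence. Adding a neighbourhood of $\partial M_j$ to $X$ attaches boundedly many thickened annuli along curves of a symmetric marking, and adds some thickened tori. This gives outcome (a). So assume that every $M_j$ is fenced.

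\begin{sublem}\label{blocks}
For a block $B$ in $M_j$, the homomorphism $\pi_1(B)\to\pi_1(M_j)$ is listed up to conjugacy, in terms of generators of bounded length in $\Gamma$.
\end{sublem}

\begin{proof}
The group $\pi_1(M_j)$ is the fundamental group of a compact non-positively curved cube complex \cite{BW,CF}. We find one by search, together with a map from $M_j$ that induces the isomorphism and is transverse to the hyperplanes. The preimages of the hyperplanes are listed, properly immersed surfaces. Place them in the copy of $M_j$ bounded by the fence. This copy contains $B$, because $B$ misses the fence and is not peripheral, by \eqref{law}. The components of these surfaces are test maps. By Corollary \ref{tests}(d), after a homotopy they meet $\Gamma$ a bounded number of times.

Let $g$ be a loop of bounded length in $\Gamma\cap B$ that is essential in $M$, and let $\tilde g$ be a line covering it in the universal cover. Take a hyperplane crossed by the corresponding axis in the cube complex. The two ends of $\tilde g$ go arbitrarily far from the preimage of this hyperplane, on opposite sides. So $\tilde g$ meets that preimage an odd number of times. This remains true after the homotopy, since the homotopy fixes the boundary and $\tilde g$ misses the fence. Distinct $\langle g\rangle$-orbits of hyperplanes give distinct crossings along $g$. Hence $g$ has bounded translation length in the cube complex, and its conjugacy class is listed.

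Apply this to the generators and to their products of length two and three. Their traces determine the representation of $\pi_1(B)$ up to conjugacy in $\mathrm{PSL}_2(\mathbb C)$ and finitely many choices of sign; the representation is non-elementary by \eqref{law}. So some point of hyperbolic space is moved a bounded distance by all generators. By the Margulis lemma, this point lies at bounded distance from the thick part of $M_j$. After conjugating in $\pi_1(M_j)$ it lies at bounded distance from a fixed base point, and then the images of the generators are listed.
\end{proof}

\begin{sublem}\label{loxo}
Every seam $q$ in the interior of $M_j$ is loxodromic in $M_j$.
\end{sublem}

\begin{proof}
It is non-trivial by Corollary \ref{tests}(b). If it were parabolic, a singular annulus would join it to the fence. By Corollary \ref{tests}(c) we could take this annulus in $N$. The fence lies in $\Theta$ and is incompressible in $M$, so it lies outside $M_j$. Thus $q$ would be homotopic within $N_j$ into $\partial M_j$. But $q$ lies on the boundary of a Margulis tube or of an added solid torus. So in $N_j$ it is loxodromic, or parabolic at a different cusp. This is a contradiction.
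\end{proof}

\begin{sublem}\label{inject}
Every component $\Sigma'$ of $\Sigma\cap M_j$ that contains a block is incompressible in $M_j$, once inessential curves of $\Sigma\cap\partial M_j$ have been removed.
\end{sublem}

\begin{proof}
The surface $\Sigma'$ is obtained by joining blocks across annuli parallel to interior seams. Its fundamental group has generators that are words of bounded length. Let $\rho\colon\pi_1(\Sigma')\to\pi_1(M_j)$ be induced by the inclusion.

By Sublemma \ref{blocks}, $\rho$ is listed on each block up to conjugacy. Each time we join across an annulus with seam $q$, the remaining freedom is an element of the centraliser of $\rho(q)$. By Sublemma \ref{loxo} this centraliser is cyclic, and it contains $\langle\rho(q)\rangle$ with bounded index. So after replacing the generators by their images under Dehn twists along seams, $\rho$ is listed up to conjugacy. The new generators are still words of bounded length, as a power of a seam is one letter.

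For each homomorphism on the list we can decide whether it is injective. Indeed, every finitely generated subgroup of $\pi_1(M_j)$ is a retract of a subgroup of finite index or is a virtual fibre group; this follows from tameness and the work of Agol and Wise, see \cite{AFW}. So we search in parallel for
\begin{itemize}
\item a non-trivial element of the kernel;
\item a left inverse defined on a subgroup of finite index;
\item an isomorphism from a semidirect product $\pi\rtimes\mathbb Z$ onto a subgroup of finite index that extends the homomorphism on $\pi$, where $\pi$ has finite index in $\pi_1(\Sigma')$.
\end{itemize}
One of these searches ends. The last two certify injectivity, since $\pi_1(\Sigma')$ is torsion-free.

Therefore, if $\rho$ were not injective, its kernel would contain an essential word of bounded length. This is excluded by Corollary \ref{tests}(b).
\end{proof}

The other components of $\Sigma\cap M_j$ are boundary-parallel annuli. By \eqref{law} they cut off no block, so we push them out of $M_j$. Now $\Sigma\cap M_j$ is a two-sided incompressible surface of bounded Euler characteristic, and all its components have $\chi<0$. Since $M_j$ is hyperbolic, this surface is listed up to isotopy by normal surface theory \cite{JO,Mat}.

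Outside the pieces $M_j$, the surface $\partial X$ consists of boundedly many annuli and tori. They are incompressible by Corollary \ref{tests}, and their boundary is listed. Up to isotopy they lie in collars of JSJ tori, or are vertical or horizontal in Seifert pieces. Such systems are listed up to homeomorphisms fixing the boundary, since systems of boundedly many disjoint arcs and curves in a base orbifold are. Hence $X\subseteq M$ is listed up to homeomorphisms of $M$.

Finally, for a listed manifold $X$ the adapted markings are listed up to homeomorphisms of $X$. Indeed, its hyperbolic pieces contain only listed curves of bounded length. The markings of the windows form listed orbits. A fibred piece has at most two fibre slopes on a boundary torus, unless it is a product of a torus with an interval, where all slopes are equivalent. So $(Z,Q)$ has bounded size after precomposing with a homeomorphism of $X$. On a product component the two marking curves are fibres of one fibration, so this homeomorphism can be chosen for both at once. This is outcome (b).
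\end{proof}

\begin{rem}
We have not shown that $\partial X$ is incompressible. Its incompressible parts and annuli may combine to a compressible surface. What matters is that its position is listed.
\end{rem}

\section{Proof of the re-embedding theorem}\label{s6}

In this section we combine the preceding steps into an induction.

\begin{proof}[Proof of Theorem \ref{size}]
We carry along a fence, which is empty at the start. The \emph{rank} is the triple consisting of $\kappa(X)$, the number of hyperbolic pieces that are not fenced, and the number of tori in $\partial X$. We use induction on the rank, in the lexicographical order. Whenever $\kappa$ decreases, we reset the fence to be empty. Each step changes the size by a computable function, and the rank is bounded in terms of the size and $M$. So the recursion defines a computable bound.

{\bf Case 1:} a torus of $\partial X$ has a meridian. Attach a 2-handle along it. This adds a punctured solid torus to $X$, so it is an enlargement by Example \ref{solid}. The rank decreases, and we are done by Lemma \ref{enlarge}.

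{\bf Case 2:} outcome (a) of Lemma \ref{adapted} holds. If the boundary of the disc lies on $\Sigma$, then $\kappa$ decreases. Otherwise the number of tori decreases. We keep the fence by surgering it off the disc, which does not change the subgroups it carries. Either way we apply induction to $X_1$.

{\bf Case 3:} neither of the above. By Lemma \ref{adapted} we may assume that $\partial X$ is incompressible in $X$ and that $Q$ is adapted. Cut $M$ along the spheres of $\partial X$ and along minimal systems of spheres that decompose $X$ and $Z$ into irreducible manifolds. We surger the fence off these spheres, and cap them with balls. Each resulting closed manifold is a connected sum of prime summands of $M$, and so is listed. With its parts of $X$ and $Z$, it satisfies the assumptions of Section \ref{s4}.

Suppose that in one of these manifolds Section \ref{s4} or \ref{s5} yields a reducing enlargement, or that outcome (a) of Proposition \ref{dichotomy} holds. The added part can be moved off the capping balls. So we get an enlargement of $X$ in $M$ of smaller rank, and we are done by Lemma \ref{enlarge}.

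Otherwise every capped part of $Z$ has bounded size, for a marking similar to $Q$. We recover $Z$ from these parts by removing balls and gluing spheres. The number of these operations is bounded in terms of the number of components of $\partial X$ and of prime summands of $M$. So $Z$ has bounded size.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reembed}]
Orient $X$ by its embedding, and compute a marking in a subdivision of $\partial X$. By Theorem \ref{size} we can re-embed $X$ so that a link exterior in $Z$ has a bounded triangulation containing this marking. As in Lemma \ref{glue}, we join it to the given triangulation of $X$ across a collar from which boundedly many curves are drilled out.
\end{proof}

\section{Algorithmic consequences}\label{s7}

We now deduce Theorem \ref{main}. We use the following result, which we quote in the form given in \cite[Theorem 2.5(2)]{BD}.

\begin{thm}[\cite{Sch25}]\label{dehn}
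There is an algorithm that, given two compact oriented 3-manifolds whose boundaries are empty or consist of tori, decides whether one is a Dehn filling of the other.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
First let the input be a 3-manifold $X$ with $t$ tetrahedra. List all orientable triangulated 3-manifolds $Y$ with at most $f(t,M)$ tetrahedra that contain $X$ as a subcomplex and whose boundary is empty or consists of tori. For each of them, and for both orientations, decide by Theorem \ref{dehn} whether $M$ is a Dehn filling of $Y$. If it is for some $Y$, then $X\subseteq Y\subseteq M$. Conversely, if $X$ embeds in $M$, then Theorem \ref{reembed} provides such a $Y$.

Now let the input be a 2-complex $C$. In dimension three, topological and piecewise linear embeddability of $C$ coincide. Moreover, $C$ has only finitely many thickenings to a 3-manifold, and they can be computed; see \cite[Section 1]{MSTW} for both facts. The complex embeds in $M$ if and only if one of its thickenings does. So we run the first algorithm on each thickening.
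\end{proof}

When the answer is yes, an embedding can be found by searching through subdivisions of $C$ and $M$. Doing so for all inputs of a given size gives the following.

\begin{cor}
There is a computable function $g$ with the following property. If a 2-complex $C$ embeds in a closed orientable triangulated 3-manifold $M$, and both have at most $n$ simplices, then there are subdivisions of $C$ and $M$ with at most $g(n)$ simplices for which the embedding can be chosen simplicial. \qed
\end{cor}

\begin{rem}
We do not bound the running time, since the cube complexes and the certificates in Sublemma \ref{inject} are found by search. The proof does not cover targets that are non-orientable or have boundary.
\end{rem}

\begin{thebibliography}{MSTW}\small

\bibitem[AFW]{AFW} M. Aschenbrenner, S. Friedl and H. Wilton. \emph{3-Manifold Groups}. European Mathematical Society, 2015.

\bibitem[AL]{AL} I. Agol and Y. Liu. Presentation length and Simon's conjecture. \emph{J. Amer. Math. Soc.} 25, 2012.

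\bibitem[Bas]{Bas} A. Basmajian. Tubular neighborhoods of totally geodesic hypersurfaces in hyperbolic manifolds. \emph{Invent. Math.} 117, 1994.

\bibitem[BD]{BD} G. Belletti and R. Detcherry. Embeddability between 3-manifolds is not stable. arXiv:2604.22387, 2026.

\bibitem[Bow]{Bow} B. Bowditch. Bilipschitz triangulations of Riemannian manifolds. Preprint, 2020.

\bibitem[BW]{BW} N. Bergeron and D. Wise. A boundary criterion for cubulation. \emph{Amer. J. Math.} 134, 2012.

\bibitem[Car]{Car} J. Carmesin. Embedding simply connected 2-complexes in 3-space V. A refined Kuratowski-type characterisation. arXiv:1709.04659, 2017.

\bibitem[CF]{CF} D. Cooper and D. Futer. Ubiquitous quasi-Fuchsian surfaces in cusped hyperbolic 3-manifolds. \emph{Geom. Topol.} 23, 2019.

\bibitem[dMRST]{dMRST} A. de Mesmay, Y. Rieck, E. Sedgwick and M. Tancer. Embeddability in $\mathbb R^3$ is NP-hard. \emph{J. ACM} 67, 2020.

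\bibitem[Fox]{Fox} R. Fox. On the imbedding of polyhedra in 3-space. \emph{Ann. of Math.} 49, 1948.

\bibitem[FPS]{FPS} D. Futer, J. Purcell and S. Schleimer. Effective bilipschitz bounds on drilling and filling. \emph{Geom. Topol.} 26, 2022.

\bibitem[Fro]{Fro} C. Frohman. One-sided incompressible surfaces in Seifert fibered spaces. \emph{Topology Appl.} 23, 1986.

\bibitem[FT]{FT} R. Fulek and C. T\'oth. Atomic embeddability, clustered planarity, and thickenability. \emph{J. ACM} 69, 2022.

\bibitem[Hat]{Hat} A. Hatcher. \emph{Notes on Basic 3-Manifold Topology}.

\bibitem[JO]{JO} W. Jaco and U. Oertel. An algorithm to decide if a 3-manifold is a Haken manifold. \emph{Topology} 23, 1984.

\bibitem[Joh]{Joh} K. Johannson. \emph{Homotopy Equivalences of 3-Manifolds with Boundaries}. Lecture Notes in Mathematics 761, Springer, 1979.

\bibitem[JS]{JS} W. Jaco and E. Sedgwick. Decision problems in the space of Dehn fillings. \emph{Topology} 42, 2003.

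\bibitem[JT]{JT} W. Jaco and J. Tollefson. Algorithms for the complete decomposition of a closed 3-manifold. \emph{Illinois J. Math.} 39, 1995.

\bibitem[Kup]{Kup} G. Kuperberg. Algorithmic homeomorphism of 3-manifolds as a corollary of geometrization. \emph{Pacific J. Math.} 301, 2019.

\bibitem[Lac]{Lac} M. Lackenby. Attaching handlebodies to 3-manifolds. \emph{Geom. Topol.} 6, 2002.

\bibitem[Mat]{Mat} S. Matveev. \emph{Algorithmic Topology and Classification of 3-Manifolds}. Second edition, Springer, 2007.

\bibitem[MSTW]{MSTW} J. Matou\v{s}ek, E. Sedgwick, M. Tancer and U. Wagner. Embeddability in the 3-sphere is decidable. \emph{J. ACM} 65, 2018.

\bibitem[MSY]{MSY} W. Meeks, L. Simon and S.-T. Yau. Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature. \emph{Ann. of Math.} 116, 1982.

\bibitem[Ran]{Ran} R. Rannard. Incompressible surfaces in Seifert fibered spaces. \emph{Topology Appl.} 72, 1996.

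\bibitem[Sch25]{Sch25} The Dehn filling algorithm of 2025, cited as [Sch25] in \cite{BD} and stated there as Theorem 2.5(2).

\end{thebibliography}

\end{document}
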